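\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=21cm,hmarginratio=1:1]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\II}{I\!I}
\newcommand{\MQ}{\mathcal{MQ}}
\newcommand{\TQ}{\mathcal{TQ}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\MLP}{\mathcal{MLP}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
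\DeclareMathOperator{\adj}{adj}

\title[Quadratic differentials and light-like polygons]{A short proof of the
correspondence between polynomial quadratic differentials and light-like polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Tamburelli's theorem that maximal
surfaces in anti-de Sitter space define a homeomorphism from the moduli space of
polynomial quadratic differentials of degree $d$ to that of light-like polygons
with $2(d+2)$ vertices. The proof needs no decay rate for the vortex equation,
no Stokes matrices and no solution of the asymptotic Plateau problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A recurring theme in Teichm\"uller theory is that polynomial differentials on
the complex plane correspond to polygons. This happens for harmonic maps to the
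hyperbolic plane (\cite{HTTW}), for affine spheres (\cite{DW}), and for maximal
surfaces in the anti-de Sitter space $AdS_3$ (\cite{AM}, \cite{Tam}). Our aim is
to give an elementary proof of the last correspondence. We recover the three
theorems of Tamburelli's paper \cite{Tam}, and we keep their lettering. The first
is an application of the other two.

\begin{bigthm}\label{thm:A}
Let $P,Q\subset\h^2$ be ideal polygons with $k\geq 3$ vertices. The number of
minimal Lagrangian maps $P\to Q$ that factor through the complex plane is at
least $1$ and at most $k$.
\end{bigthm}

These maps come from maximal surfaces whose boundary in the Einstein Universe
$Ein^{1,1}=\partial_\infty AdS_3$ is made of finitely many light-like segments.

\begin{bigthm}\label{thm:B}
Every light-like polygon in $Ein^{1,1}$ is the boundary at infinity of exactly
one complete maximal surface.
\end{bigthm}

A non-zero polynomial quadratic differential $q$ determines, up to isometries, a
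conformal maximal embedding $f_q:\C\to AdS_3$ with second fundamental form
$2\Re(q)$ and principal curvatures in $[-1,1]$. Let $\Gamma(q)$ be its boundary
at infinity. The main result is the following:

\begin{bigthm}\label{thm:C}
If $q$ has degree $d\geq 0$, then $\Gamma(q)$ is a light-like polygon with
$2(d+2)$ vertices, and the induced map of moduli spaces
\[
 \alpha:\MQ_d\to\MLP_{2(d+2)}\ ,\qquad [q]\mapsto[\Gamma(q)]\ ,
\]
is a homeomorphism.
\end{bigthm}

The proof in \cite{Tam}, modelled on \cite{DW}, identifies $\Gamma(q)$ by
comparing $f_q$ with a flat surface. This requires the sharp decay rate
$e^{-2\sqrt2 r}/\sqrt r$ for the vortex equation, the computation of unipotent
jumps across the unstable directions, and a covering argument. Properness is then
deduced from an a priori estimate for maximal graphs (\cite{BS}). A more recent
route to the bijectivity of $\alpha$, through results valid in any codimension,
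combines the solution of the asymptotic Plateau problem (\cite{LTW}, \cite{SST})
with Moriani's characterisation of polygonal surfaces (\cite{Mor}), which rests
on a comparison of three ideal boundaries.

We use none of these results. Two observations replace them. The first is that
\emph{an upper bound on the number of vertices is enough}. By induction on $d$,
every polygon with fewer than $2(d+2)$ vertices already bounds a surface of lower
degree, and a curve bounds at most one maximal surface. Hence we only need to
cover $\Gamma(q)$ by $d+2$ light-like lines of each family, without knowing that
they are distinct or how they fit together. Each line comes from one decaying
solution of a $2\times2$ linear system. The second observation is that \emph{the
moving frame of the surface is bounded by its position vector}. This one
inequality turns the decaying solutions into light-like lines, and it also shows
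that $\alpha$ has closed image.

The other ingredients are known, although we prove them all. The splitting into
two $2\times2$ systems, and the relation between their small solutions and the
edges, are due to Alday and Maldacena (\cite{AM}); see \cite{HTTW} for the
analogous picture for harmonic maps. The bound on the frame is a reformulation of
the gradient estimate for horofunctions of Labourie and Toulisse (\cite{LT}),
which has a very short proof in our setting. The uniqueness argument is that of
Collier, Tholozan and Toulisse (\cite{CTT}), extended to the non-compact case in
\cite{Tam}, \cite{LTW} and \cite{SST}; we use a penalisation in place of a
maximum principle at infinity. As in \cite{Tam}, we conclude by invariance of
domain. Apart from this theorem, the proofs of Theorems \ref{thm:B} and
\ref{thm:C} rely only on textbook facts, chiefly interior estimates for the
Poisson equation and the method of sub- and supersolutions on a disc.

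\subsection*{Outline of the paper}
Section \ref{sec:polyno} treats polynomial differentials and the vortex equation,
and Section \ref{sec:polygo} treats light-like polygons. In Section
\ref{sec:from} we construct $f_q$ and bound the number of vertices of
$\Gamma(q)$. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section
\ref{sec:main}, and Theorem \ref{thm:A} is deduced in Section \ref{sec:appl}.

\section{Polynomial quadratic differentials}\label{sec:polyno}

We use the same letter for a differential $q=q(z)dz^2$ and for the polynomial
$q(z)$, which is always assumed not to vanish identically.

\subsection{The moduli space}
Let $\MQ_d$ be the space of polynomial quadratic differentials of degree $d$
modulo $\Aut(\C)$. For $d=0$ it is a point. For $d\geq1$ every class meets
\[
 \TQ_d=\{(z^d+c_{d-2}z^{d-2}+\dots+c_0)dz^2\}\cong\C^{d-1}\ ,
\]
and an affine map taking some element of $\TQ_d$ into $\TQ_d$ has the form
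$z\mapsto\zeta z$ with $\zeta^{d+2}=1$. Thus $\MQ_d=\TQ_d/\Z_{d+2}$, with the
quotient topology.

\subsection{The vortex equation}
The Gauss equation of our surfaces will be
\begin{equation}\label{eq:vortex}
 \Delta u=2\left(e^{2u}-|q|^2e^{-2u}\right)\ ,
 \qquad \Delta=4\partial_z\partial_{\bar z}\ .
\end{equation}
We call a solution \emph{admissible} if $e^{2u}\geq|q|$. Away from the zeros of
$q$, the function $w=u-\frac12\log|q|$ satisfies $\Delta w=4|q|\sinh(2w)$, and
admissibility means $w\geq0$. We need only the following weak form of results in
\cite{WA}, \cite{DW} and \cite{Li}.

\begin{prop}\label{prop:vortex}
For every polynomial $q\neq0$, Equation \eqref{eq:vortex} has a unique admissible
solution $u_q$ on $\C$. Moreover:
\begin{itemize}
\item[i)] $u_q-\frac12\log|q|\to0$ as $z\to\infty$;
\item[ii)] if $q_n\to q\neq0$ uniformly on compact sets, then $u_{q_n}\to u_q$
smoothly on compact sets.
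\end{itemize}
\end{prop}

\begin{proof}
We start with a Keller--Osserman estimate (\cite{Oss}). If $u$ is an admissible
solution on a disc $\{|z-z_0|\leq\delta\}$ where $|q|\geq m>0$, then
\begin{equation}\label{eq:KO}
 0\leq w(z_0)\leq\delta^{-1}\sqrt{2/m}\ .
\end{equation}
Indeed, $\Delta w\geq4mw^3$, while $v=\sqrt{2/m}\;\delta/(\delta^2-|z-z_0|^2)$
satisfies $\Delta v\leq4mv^3$ and blows up on the boundary. So $w-v$ has no
positive maximum, and $w\leq v$.

Taking $\delta=|z_0|/2$ gives i) for every admissible solution on $\C$. The
difference of two such solutions thus tends to $0$ at infinity. It vanishes by
the maximum principle, because the right-hand side of \eqref{eq:vortex} is
strictly increasing in $u$.

Next let $q_n\to q\neq 0$, and let $u_n$ be an admissible solution for $q_n$ on
$\{|z|<n\}$. Fix a closed disc whose boundary avoids the zeros of $q$, and take
$n$ large. By \eqref{eq:KO}, the $u_n$ are uniformly bounded on its boundary.
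Being subharmonic, they are uniformly bounded above inside, so
$0\leq\Delta u_n\leq4C$ there for some $C$. Then $u_n-C|z|^2$ is superharmonic,
which gives a uniform lower bound. By interior estimates, a subsequence converges
smoothly on compact sets to an admissible solution for $q$. Together with
uniqueness, this proves ii).

It also reduces existence to finding admissible solutions on large discs. On a
disc containing the zeros of $q$ in its interior, solve \eqref{eq:vortex} with
boundary values $\frac12\log|q|$. This is possible because, for large $M$, the
functions $|z|^2-M$ and $M$ are a subsolution and a supersolution. Then $w$
vanishes on the boundary, tends to $+\infty$ at the zeros of $q$, and has no
negative minimum. Hence $w\geq0$.
\end{proof}

\section{Light-like polygons in the Einstein Universe}\label{sec:polygo}

\subsection{The Einstein Universe}
We identify $\R^2$ with $\C$ and write a real $2\times2$ matrix as a pair
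$X=(a,b)\in\C^2$, acting by $X(s)=a\bar s+bs$. Then
\begin{equation}\label{eq:product}
 (a,b)(a',b')=(a\bar b'+ba',\ a\bar a'+bb')\ ,\qquad \det X=|b|^2-|a|^2\ ,
\end{equation}
and the operator norm is $\|X\|=|a|+|b|$. We denote by $\R^{2,2}$ the space of
matrices with the bilinear form
\[
 \langle X,X'\rangle=\Re(a\bar a'-b\bar b')\ ,\qquad\langle X,X\rangle=-\det X\ .
\]
Note that $|\langle X,X'\rangle|\leq\|X\|\|X'\|$. The quadric
$\langle X,X\rangle=-1$ is $\SL$, and anti-de Sitter space is $AdS_3=\PSL$. The
connected group $G=\PSL\times\PSL$ acts faithfully on $AdS_3$ by the isometries
$X\mapsto g_1Xg_2^{-1}$.

The Einstein Universe $Ein^{1,1}$ is the set of rank one matrices up to scale.
Taking image and kernel identifies it with $\R\Pp^1\times\R\Pp^1$, on which $G$
acts factor by factor. Its light-like lines are the \emph{vertical} lines
$\{*\}\times\R\Pp^1$ and the \emph{horizontal} lines $\R\Pp^1\times\{*\}$. In the
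angular coordinate $\R\Pp^1=\R/\pi\Z$, the identification reads
\begin{equation}\label{eq:angles}
 [(e^{i\theta},e^{i\tau})]\mapsto
 \left(\frac{\theta+\tau}{2},\frac{\theta-\tau+\pi}{2}\right)\ .
\end{equation}

\subsection{The moduli space of light-like polygons}
A \emph{monotone circle} is an embedded circle in $\R\Pp^1\times\R\Pp^1$ along
which both coordinates are non-decreasing and make exactly one turn. A
\emph{light-like polygon} is a monotone circle made of finitely many light-like
segments.

Horizontal and vertical edges alternate, so there are $k$ of each kind, with
$k\geq2$ because the circle is embedded. The polygon is therefore
\begin{equation}\label{eq:staircase}
 \bigcup_{j\in\Z_k}\big([\ell_j,\ell_{j+1}]\times\{r_j\}\big)\cup
 \big(\{\ell_{j+1}\}\times[r_j,r_{j+1}]\big)\ ,
\end{equation}
where $\ell$ and $r$ belong to the space $\mathcal C_k$ of positively cyclically
ordered $k$-tuples of distinct points of $\R\Pp^1$. The pair $(\ell,r)$ is unique
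up to a simultaneous cyclic shift. Now $\mathcal C_k$ is the product of a circle
and an open $(k-1)$-simplex, and shifts act freely. Hence the space of polygons
with $2k$ vertices,
\[
 \LP_{2k}=(\mathcal C_k\times\mathcal C_k)/\Z_k\ ,
\]
is a connected manifold of dimension $2k$. The quotient $\MLP_{2k}=\LP_{2k}/G$ is
the moduli space of \cite[Section 2.2]{Tam}, with the same topology. The group
$G$ is transitive on $\LP_4$, so $\MLP_4$ is a point.

\begin{lemma}\label{lm:polygons}
\begin{itemize}
\item[i)] A monotone circle contained in the union of $k$ vertical and $k$
horizontal lines is a light-like polygon with at most $2k$ vertices.
\item[ii)] Convergence in $\LP_{2k}$ is equivalent to Hausdorff convergence.
\end{itemize}
\end{lemma}

\begin{proof}
i) An embedded circle in a finite graph is a union of edges, so it is a polygon.
By \eqref{eq:staircase}, distinct edges of a polygon lie on distinct lines.

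ii) The set \eqref{eq:staircase} depends continuously on $(\ell,r)$. Conversely,
let $\Gamma_n\to\Gamma$ in the Hausdorff sense, with
$\Gamma_n,\Gamma\in\LP_{2k}$. Every subsequence has a further subsequence along
which the tuples $(\ell^n,r^n)$ converge in $(\R\Pp^1)^{2k}$. The limiting lines
cover $\Gamma$, so they are distinct by i). Thus the limit lies in
$\mathcal C_k\times\mathcal C_k$, and by continuity it represents $\Gamma$.
\end{proof}

\section{From polynomial quadratic differentials to light-like polygons}
\label{sec:from}

In this section we construct $f_q$ and show that its boundary is a light-like
polygon with at most $2(\deg q+2)$ vertices. Surfaces are connected, and we work
with their lifts to $\SL$, which are defined up to sign.

\subsection{Complete maximal surfaces in $AdS_3$}
Let $S$ be a space-like surface immersed in $\SL$, with position vector $f$, unit
normal $N$ and fundamental forms $I=\langle df,df\rangle$ and
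$\II=\langle df,dN\rangle$. For $c\in\R^{2,2}$ put $\varphi=\langle f,c\rangle$
and $\psi=\langle N,c\rangle$. Since $\langle f,f\rangle=\langle N,N\rangle=-1$,
we have
\begin{equation}\label{eq:hess}
 c=\nabla\varphi-\varphi f-\psi N\ ,\qquad \Hess\varphi=\varphi\,I+\psi\,\II\ .
\end{equation}
The surface is \emph{maximal} if $\II$ is traceless, and then
$\Delta_I\varphi=2\varphi$. If $c\neq0$ is a null vector, the first identity gives
\begin{equation}\label{eq:null}
 |\nabla\varphi|^2=\varphi^2+\psi^2>0\ .
\end{equation}

We recall the standard description of complete surfaces as graphs (\cite{BS}).
Let $H\subset\C\times\R$ be the open upper unit hemisphere, with its round metric
$g$. We use on $\SL\cong H\times S^1$ the coordinates $p=(a,1)/|b|$ and
$\tau=\arg b$. Then
\begin{equation}\label{eq:cos}
 \langle X,X'\rangle+1=|b||b'|\big(\cos\dist(p,p')-\cos(\tau-\tau')\big)\ ,
\end{equation}
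and the Lorentzian metric is $|b|^2(g-d\tau^2)$. Note that $|b|$ is a proper
function of $p\in H$.

\begin{lemma}\label{lm:graph}
A complete space-like surface $S$ is the graph over $H$ of a $1$-Lipschitz
function $\tau:\overline H\to\R$. Its boundary at infinity $\partial_\infty S$ is
a monotone circle, parameterised by the null vectors
$\xi(\theta)=(e^{i\theta},e^{i\tau(\theta)})$, where $\theta$ runs over the
equator. Moreover, $\langle X,\xi(\theta)\rangle<0$ for all $X\in S$ and all
$\theta$.
\end{lemma}

\begin{proof}
The pull-back of $|b|^2g$ by $p:S\to H$ dominates $I$, so it is a complete
Riemannian metric. Thus $p$ is a covering, hence a diffeomorphism. As $S$ is
space-like, $|d\tau|<1$. Since $H$ is convex, $\tau$ is $1$-Lipschitz and extends
to $\overline H$. So $f/|b|$ extends continuously to $\overline H$, with boundary
values $\xi(\theta)$.

By \eqref{eq:cos}, $\langle X,X'\rangle\leq-1$ for $X,X'\in S$, and in the limit
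$\langle X,\xi(\theta)\rangle\leq0$. Equality would give a critical point of
$\langle f,\xi(\theta)\rangle$, contradicting \eqref{eq:null}. In particular no
two vectors $\xi(\theta)$ are opposite, so they project to an embedded circle. It
is monotone by \eqref{eq:angles}.
\end{proof}

Fix $X_0\in S$ and put $h=-\langle f,X_0\rangle\geq1$. By the lemma, $h/|b|$
extends to a positive continuous function on $\overline H$, so $h$ is proper on
$S$. We will use it as a barrier.

\begin{lemma}\label{lm:hull}
Let $S$ be complete and maximal. If $\langle\xi(\theta),c\rangle\leq0$ for all
$\theta$, then $\langle f,c\rangle\leq0$ on $S$. If $S$ is not totally geodesic,
then $\partial_\infty S$ spans $\R^{2,2}$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ let $v=\langle f,c\rangle-\epsilon h$. As $v/|b|$ has negative
boundary values, $v$ is negative outside a compact set. It has no positive
maximum, because $\Delta_Iv=2v$. So $v\leq0$, and we let $\epsilon\to0$.

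If $c\neq0$ is orthogonal to $\partial_\infty S$, applying this to $\pm c$ gives
$\langle f,c\rangle\equiv0$. By \eqref{eq:hess}, the unit vector $N$ is then a
multiple of $c$. So it is constant and $\II=0$.
\end{proof}

\subsection{Polynomial maximal surfaces}\label{subsec:frames}
Let $u=u_q$. Following \cite{AM}, consider the $\mathfrak{sl}(2,\R)$-valued forms
$\omega_\pm=(\eta_\pm,\kappa)$, where
\begin{equation}\label{eq:omega}
 \eta_\pm=\frac{1}{\sqrt2}\left(\pm e^udz+i\bar qe^{-u}d\bar z\right)\ ,\qquad
 \kappa=\frac12\left(u_zdz-u_{\bar z}d\bar z\right)\ .
\end{equation}
By \eqref{eq:product},
\[
 d\omega_\pm+\omega_\pm\wedge\omega_\pm=
 (d\eta_\pm+2\kappa\wedge\eta_\pm,\ d\kappa+\eta_\pm\wedge\bar\eta_\pm)\ .
\]
The first entry vanishes because $d+2\kappa\wedge$ kills both $e^udz$ and
$\bar qe^{-u}d\bar z$. The second vanishes by \eqref{eq:vortex}. Hence there are
maps $L,R:\C\to\SL$, unique up to left multiplication by constants, such that
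\[
 L^{-1}dL=\omega_+\ ,\qquad R^{-1}dR=\omega_-\ .
\]
We call $(L,R)$ a \emph{frame} for $q$. With $J=(0,i)$, we set
\[
 f=LR^{-1}\ ,\qquad N=LJR^{-1}\ .
\]
Differentiating, we find
\begin{equation}\label{eq:df}
 df=L\,(\sqrt2\,e^udz,0)\,R^{-1}\ ,\qquad
 dN=L\,(\sqrt2\,\bar qe^{-u}d\bar z,0)\,R^{-1}\ .
\end{equation}
So $f$ is a space-like immersion with unit normal $N$, and
\[
 I=2e^{2u}|dz|^2\ ,\qquad \II=2\Re(q\,dz^2)\ .
\]
It is maximal, with principal curvatures $\pm|q|e^{-2u}\in[-1,1]$. It is complete
because $e^{2u}\geq|q|$, hence an embedding by Lemma \ref{lm:graph}.

We call its image a \emph{polynomial maximal surface} of degree $\deg q$. These
are the surfaces of \cite[Section 3.2]{Tam}, as they have the same fundamental
forms. We denote by $f_q$ the embedding with $L(0)=R(0)=\Id$, and by $\Gamma(q)$
its boundary. The other frames give the embeddings $\gamma f_q$, where
$\gamma=(L(0),R(0))$.

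The construction does not depend on the coordinate. Under a holomorphic change
$z=z(t)$ with $z'=|z'|e^{i\vartheta}$, put
\begin{equation}\label{eq:change}
 \tilde u=u+\log|z'|\ ,\qquad\tilde q=q\,(z')^2\ ,\qquad
 D=(0,e^{i\vartheta/2})\ .
\end{equation}
Replacing $(L,R)$ by $(LD,RD)$ leaves $f$ and $N$ unchanged. It replaces
$\omega_\pm$ by $(e^{-i\vartheta}\eta_\pm,\kappa+\frac i2d\vartheta)$, which is
\eqref{eq:omega} for $(\tilde u,\tilde q)$ in the coordinate $t$. In particular,
the $G$-orbit of $\Gamma(q)$ depends only on the class of $q$ modulo $\Aut(\C)$.

\subsection{A bound on the frame}
The inequality $\|f\|\leq\|L\|\|R\|$ is obvious. We show that it can be reversed,
with a constant that depends only on four boundary points.

\begin{lemma}\label{lm:frame}
Let $S$ be a polynomial maximal surface with frame $(L,R)$. Let
$\xi_1,\dots,\xi_4$ be a basis of $\R^{2,2}$ representing points of
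$\partial_\infty S$, with dual basis $\xi_1^*,\dots,\xi_4^*$. Then, everywhere on
$\C$,
\[
 \|L\|\|R\|\leq C\|f\|\ ,\qquad\text{where}\quad
 C=3\sum_{i}\|\xi_i\|\|\xi_i^*\|\ .
\]
\end{lemma}

\begin{proof}
Let $\xi$ represent a point of $\partial_\infty S$, with the sign chosen so that
$\varphi=\langle f,\xi\rangle<0$. Put $\psi=\langle N,\xi\rangle$ and
$m=|\nabla\varphi|>0$. We first prove the estimate $m\leq\sqrt2|\varphi|$ of
\cite{LT}. The principal curvatures lie in $[-1,1]$, so by \eqref{eq:hess} and
\eqref{eq:null} the operator norm of $\Hess\varphi$ is at most
$|\varphi|+|\psi|\leq\sqrt2\,m$. The flow of the unit vector field
$\nabla\varphi/m$ exists for all time, as $S$ is complete. Along it $\varphi'=m$
and $m'\geq-\sqrt2\,m$. Since $\varphi$ stays negative,
\[
 |\varphi(0)|\geq\int_0^\infty m(t)\,dt\geq
 m(0)\int_0^\infty e^{-\sqrt2t}dt=\frac{m(0)}{\sqrt2}\ .
\]

Now write $L^{-1}\xi R=(a,b)$. The isometry $X\mapsto L^{-1}XR$ sends $f$ to
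$(0,1)$ and $N$ to $(0,i)$, so $|a|^2=|b|^2=\varphi^2+\psi^2=m^2$. Therefore
\[
 \|L^{-1}\xi R\|=2m\leq2\sqrt2\,|\langle f,\xi\rangle|\leq3\|f\|\|\xi\|\ .
\]
Applying this to each $\xi_i$, we see that the linear map $X\mapsto L^{-1}XR$ has
norm at most $C\|f\|$. Its norm is $\|L^{-1}\|\|R\|=\|L\|\|R\|$, as one sees on
rank one matrices.
\end{proof}

\subsection{The boundary at infinity of a polynomial maximal surface}
Let $q$ be monic of degree $d$, with frame $(L,R)$, and let $k=d+2$. We cover the
plane by the $2k$ closed sectors
\[
 V_j=\left\{\frac{j\pi}{k}\leq\arg z\leq\frac{(j+1)\pi}{k}\right\}\ ,\qquad
 j=0,\dots,2k-1\ .
\]

\begin{lemma}\label{lm:small}
For each $j$ there is a non-zero $s_j\in\R^2$ such that, as $z\to\infty$ in $V_j$,
\[
 L(z)^{-1}s_j\to0\quad\text{if $j$ is even}\ ,\qquad
 R(z)^{-1}s_j\to0\quad\text{if $j$ is odd}\ .
\]
\end{lemma}

\begin{proof}
We use the coordinate $t=x+iy$, with $x>0$, given by
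\[
 z=e^{i(2j+1)\pi/(2k)}\,(kt/2)^{2/k}\ .
\]
The sector $V_j$ becomes $\{|y|\leq x\}$, and $z^ddz^2=(-1)^ji\,dt^2$. In the
notation of \eqref{eq:change}, as $t\to\infty$ we have $\tilde q\to(-1)^ji$, and
$\tilde u\to0$ by Proposition \ref{prop:vortex} i). The pair
$(\tilde u,\tilde q)$ satisfies \eqref{eq:vortex} in the coordinate $t$, so
$\Delta\tilde u\to0$. The interior gradient estimate on unit discs then gives
$d\tilde u\to0$ in $V_j$. By \eqref{eq:omega}, the forms of the frame $(LD,RD)$
satisfy, as $t\to\infty$ in $V_j$,
\[
 \omega_+\to(\sqrt2\,dx,0)\quad\text{if $j$ is even}\ ,\qquad
 \omega_-\to(-\sqrt2\,dx,0)\quad\text{if $j$ is odd}\ .
\]
For $s\in\C=\R^2$, put $\sigma=(LD)^{-1}s$ if $j$ is even and
$\sigma=i\,(RD)^{-1}s$ if $j$ is odd. In both cases
\begin{equation}\label{eq:sigma}
 \sigma_x=-\sqrt2\,\bar\sigma+o(1)|\sigma|\ ,\qquad \sigma_y=o(1)|\sigma|
\end{equation}
as $x\to\infty$, uniformly in $s$ and in $|y|\leq x$. Since $D$ is a rotation, it
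suffices to find $s\neq0$ for which $\sigma\to0$.

On the axis $y=0$ we use a classical Lyapunov function argument. Let
$E=\Re(\sigma^2)$. By \eqref{eq:sigma} there is $x_0$, independent of $s$, such
that for $x\geq x_0$
\[
 E'\leq-|\sigma|^2\leq-E\ ,\qquad(|\sigma|^2)'\geq-3|\sigma|^2\ .
\]
The sets $\{s:|s|=1,\ E(x)\geq0\}$ are compact and non-empty, and they shrink as
$x\geq x_0$ grows, because $E$ decreases. Choose $s$ in their intersection. Then
$E\geq0$ on $[x_0,\infty)$, and the inequalities above give
\[
 \tfrac13|\sigma(x)|^2\leq\int_x^\infty|\sigma|^2\leq E(x)\leq E(x_0)e^{x_0-x}\ .
\]
Finally, $|\sigma_y|\leq|\sigma|/4$ for large $x$. So for $|y|\leq x$ we get
$|\sigma(x+iy)|\leq e^{x/4}|\sigma(x)|=O(e^{-x/4})$.
\end{proof}

\begin{prop}\label{prop:upper}
The boundary of a polynomial maximal surface $S$ of degree $d$ is a light-like
polygon with at most $2(d+2)$ vertices.
\end{prop}

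\begin{proof}
We may assume that $q$ is monic. By Lemma \ref{lm:hull}, $\partial_\infty S$
spans $\R^{2,2}$. Since $\|L\|,\|R\|\geq1$, Lemma \ref{lm:frame} gives
$\|L\|,\|R\|\leq C\|f\|$. Every point of $\partial_\infty S$ is represented by a
rank one matrix $\xi=\lim f(z_n)/\|f(z_n)\|$, where $z_n\to\infty$ within a
single sector $V_j$. If $j$ is odd, then along this sequence
\[
 |fs_j|\leq\|L\|\,|R^{-1}s_j|=o(\|f\|)\ ,
\]
so $\xi$ has kernel $\R s_j$. If $j$ is even, the adjugate matrix
$\adj(f)=RL^{-1}$ satisfies
\[
 |\adj(f)s_j|\leq\|R\|\,|L^{-1}s_j|=o(\|f\|)\ .
\]
As $\adj$ is linear, $\adj(\xi)s_j=0$, which means that $\xi$ has image $\R s_j$.
Thus
\begin{equation}\label{eq:lines}
 \partial_\infty S\subset\bigcup_{j\text{ even}}\big(\{\R s_j\}\times\R\Pp^1\big)
 \ \cup\ \bigcup_{j\text{ odd}}\big(\R\Pp^1\times\{\R s_j\}\big)\ ,
\end{equation}
and we conclude by Lemma \ref{lm:graph} and Lemma \ref{lm:polygons} i).
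\end{proof}

\section{Proof of the main result}\label{sec:main}

We show that the boundary depends continuously on $q$, that it determines the
surface, and that the polygons so obtained form a closed set. Theorem \ref{thm:C}
then follows by induction on the degree.

\subsection{Continuity}
In the next statement the degree is allowed to drop in the limit.

\begin{prop}\label{prop:cont}
If polynomials $q_n$ converge to a polynomial $q\neq0$ uniformly on compact sets,
then $\Gamma(q_n)\to\Gamma(q)$ in the Hausdorff topology.
\end{prop}

\begin{proof}
By Proposition \ref{prop:vortex} ii) the forms $\omega_\pm$ converge, so
$f_{q_n}\to f_q$ uniformly on compact sets. Write these maps as
$(p_n,\tau_n\circ p_n)$ and $(p,\tau\circ p)$, where $\tau_n$ and $\tau$ are the
functions of Lemma \ref{lm:graph}, chosen to vanish at the pole. For $z\in\C$,
\[
 |\tau_n(p(z))-\tau(p(z))|\leq
 \dist(p(z),p_n(z))+|\tau_n(p_n(z))-\tau(p(z))|\to0\ .
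\]
Since $p(\C)=H$, the $1$-Lipschitz functions $\tau_n$ converge to $\tau$
pointwise on $H$, hence uniformly on $\overline H$.
\end{proof}

\subsection{Injectivity}

\begin{prop}\label{prop:unique}
Two complete maximal surfaces in $AdS_3$ with the same boundary at infinity
coincide.
\end{prop}

\begin{proof}
Let $S,S'\subset\SL$ be lifts, and let $\xi'(\theta)$ be the boundary vectors of
$S'$. Up to sign these are boundary vectors of $S$, so
$\langle X,\xi'(\theta)\rangle$ never vanishes for $X\in S$. By connectedness it
has constant sign, and after replacing $S'$ by $-S'$ if necessary it is negative.
Lemma \ref{lm:hull}, applied to $S'$ with $c=X$, shows that
\[
 \beta(X,X')=\langle X,X'\rangle\leq0\qquad\text{on }S\times S'\ .
\]

Suppose that $S\neq S'$. Then two distinct points $X\in S$ and $X'\in S'$ lie
over the same $p\in H$, and $\beta(X,X')+1>0$ by \eqref{eq:cos}. Let $h$ and $h'$
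be the barriers of $S$ and $S'$. They are positive and proper, so for small
$\epsilon>0$ the function
\[
 F=\beta+1-\epsilon(h+h')
\]
attains a positive maximum on $S\times S'$, at a point which we again call
$(X,X')$.

The orthogonal complement of $T_XS$ in $\R^{2,2}$ is negative definite, so the
orthogonal projection $T_{X'}S'\to T_XS$ does not decrease lengths. Its singular
value decomposition gives orthonormal bases $e_1,e_2$ of $T_XS$ and $e_1',e_2'$
of $T_{X'}S'$ with $\langle e_i,e_i'\rangle\geq1$. Add the second derivatives of
$F$ along the two geodesics of $S\times S'$ with initial velocities $(e_i,e_i')$.
Linear functions satisfy $\Delta_I\varphi=2\varphi$ on both surfaces, so we obtain
\[
 0\geq4\beta+2\sum_{i=1}^2\langle e_i,e_i'\rangle-2\epsilon(h+h')
 \geq4(\beta+1)-2\epsilon(h+h')\geq4F>0\ ,
\]
a contradiction.
\end{proof}

\begin{cor}\label{cor:inj}
If $\gamma\Gamma(q)=\gamma'\Gamma(q')$ with $\gamma,\gamma'\in G$, then there is
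$T\in\Aut(\C)$ such that $\gamma f_q=\gamma'f_{q'}\circ T$ in $AdS_3$ and
$T^*q'=q$. In particular $\deg q=\deg q'$.
\end{cor}

\begin{proof}
The two conformal embeddings have the same image, so they differ by a conformal
diffeomorphism $T$ of $\C$. By \eqref{eq:df}, for both of them the triple
$(f_x/|f_x|,f_y/|f_y|,N)$, where $z=x+iy$, is at each point the image of
$((1,0),(i,0),J)$ under an element of $G$. Since $G$ preserves orientation and
time-orientation, the normals agree and $T$ preserves orientation. Thus $T$ is
holomorphic and preserves $\II$, that is, $T^*q'=q$.
\end{proof}

\subsection{Closedness}

\begin{prop}\label{prop:closed}
Let $S_n$ be polynomial maximal surfaces of degree $d$ whose boundaries converge
to $\Gamma\in\LP_{2(d+2)}$ in the Hausdorff topology. Then $\Gamma$ bounds a
polynomial maximal surface of degree $d$.
\end{prop}

\begin{proof}
Let $q_n$ and $(L_n,R_n)$ be the differential and the frame of $S_n$. Translate
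the coordinate so that $f_n(0)$ lies over the pole of $H$, which gives
$\|f_n(0)\|=1$. A dilation by $\lambda>0$ multiplies the coefficient of $z^j$ in
$q_n$ by $\lambda^{j+2}$, so we may also assume that the largest coefficient has
modulus $1$. Along a subsequence, $q_n$ then converges to a polynomial $q\neq0$
of degree at most $d$.

The polygon $\Gamma$ spans $\R^{2,2}$, because two of its vertical edges span
complementary planes. Choose a basis representing four points of $\Gamma$, and
approximate it by bases representing points of $\partial_\infty S_n$. Lemma
\ref{lm:frame} at $z=0$ shows that $\|L_n(0)\|\|R_n(0)\|$ is bounded. Both
factors are at least $1$, so along a subsequence $\gamma_n=(L_n(0),R_n(0))$
converges to some $\gamma\in G$. By Proposition \ref{prop:cont},
\[
 \Gamma=\lim\gamma_n\Gamma(q_n)=\gamma\Gamma(q)\ .
\]
As $\Gamma$ has $2(d+2)$ vertices, Proposition \ref{prop:upper} forces $\deg q=d$.
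\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $k=d+2$. We prove the theorem by induction on $d$, together with the
following statement:
\begin{quote}
$(*_d)$ The boundaries of the polynomial maximal surfaces of degree $d$ are
exactly the elements of $\LP_{2k}$.
\end{quote}
For $d=0$, Proposition \ref{prop:upper} shows that these boundaries lie in
$\LP_4$, which is a single $G$-orbit. So $(*_0)$ holds, and $\alpha$ is a map
between one-point spaces.

Let $d\geq1$ and $\deg q=d$. By Proposition \ref{prop:upper},
$\Gamma(q)\in\LP_{2m}$ with $2\leq m\leq k$. If $m<k$, then by $(*_{m-2})$ the
polygon $\Gamma(q)$ also bounds a surface of degree $m-2<d$, contradicting
Corollary \ref{cor:inj}. Hence $m=k$, and we have a map
\[
 \Phi:G\times\TQ_d\to\LP_{2k}\ ,\qquad(\gamma,q)\mapsto\gamma\Gamma(q)\ ,
\]
between manifolds of the same dimension $6+2(d-1)=2k$. It is continuous by
Proposition \ref{prop:cont} and Lemma \ref{lm:polygons} ii).

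We claim that $\Phi$ is locally injective. If $\Phi(\gamma,q)=\Phi(\gamma',q')$,
the map $T$ of Corollary \ref{cor:inj} is $z\mapsto\zeta z$ with $\zeta^k=1$.
By \eqref{eq:df} at $z=0$, the isometry $\gamma'^{-1}\gamma$ fixes the point
$\Id$ and the normal vector $J$, and it rotates the tangent plane $\{(a,0)\}$ by
$\zeta$. An isometry is determined by its $1$-jet, so $\gamma'^{-1}\gamma$ is the
map $(a,b)\mapsto(\zeta a,b)$. There are only $k$ such maps. If $\gamma$ and
$\gamma'$ lie in a small enough open set, it follows that $\zeta=1$, and so
$(\gamma,q)=(\gamma',q')$.

By invariance of domain, $\Phi$ is open. Its image is closed by Proposition
\ref{prop:closed}, and $\LP_{2k}$ is connected. So $\Phi$ is surjective, which
proves $(*_d)$.

Finally, $\alpha$ is induced by $\Phi$ through the projections
$G\times\TQ_d\to\MQ_d$ and $\LP_{2k}\to\MLP_{2k}$, which are continuous, open and
surjective. Hence $\alpha$ is continuous, open and surjective. It is injective by
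Corollary \ref{cor:inj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Existence is $(*_d)$, and uniqueness is Proposition \ref{prop:unique}.
\end{proof}

\section{Application}\label{sec:appl}

By a \emph{complete harmonic embedding} we mean a harmonic map $F:\C\to\h^2$ that
is an orientation-preserving diffeomorphism onto its image, and for which the
metric $\|\partial F\|^2|dz|^2$ is complete. If two such maps $F$ and $F'$ have
opposite Hopf differentials, then $F'\circ F^{-1}$ is minimal Lagrangian.
Following \cite{Tam}, the maps of this form are said to \emph{factor through the
complex plane}.

As in \cite{Tam}, the passage from surfaces to such maps uses the classical
theory of harmonic maps. We need the two facts below, which played no role in the
previous sections.
\begin{itemize}
\item[i)] Every non-constant polynomial quadratic differential is the Hopf
differential of a complete harmonic embedding (\cite{WA}).
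\item[ii)] The image of a complete harmonic embedding is the interior of an ideal
polygon with $k\geq3$ vertices if and only if its Hopf differential is a
polynomial of degree $k-2$ (\cite{HTTW}).
\end{itemize}

We realise $\h^2$ as the hyperboloid $\{AJA^{-1}:A\in\SL\}\subset\R^{2,2}$,
oriented by the complex coordinate $a$ on $T_J\h^2$. Its ideal boundary is
$\R\Pp^1$, and $2\log|A^{-1}s|$ is a Busemann function centred at $\R s$. The
left and right Gauss maps of a polynomial maximal surface are
\[
 \Pi_l=Nf^{-1}=LJL^{-1}\ ,\qquad\Pi_r=f^{-1}N=RJR^{-1}\ .
\]

\begin{prop}\label{prop:gauss}
Let $q$ have degree $k-2\geq1$. As $(L,R)$ ranges over the frames for $q$, the
pair $(\Pi_l,\Pi_r)$ ranges over all pairs of complete harmonic embeddings with
Hopf differentials $(-2iq,2iq)$. If the boundary of the surface is the polygon
\eqref{eq:staircase}, the images of $\Pi_l$ and $\Pi_r$ are the ideal polygons
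with vertices $\ell$ and $r$.
\end{prop}

\begin{proof}
We have $d\Pi_l=L(-2i\eta_+,0)L^{-1}$. So $\Pi_l$ has non-negative Jacobian, and
it pulls back the hyperbolic metric to
\[
 4|\eta_+|^2=2\Re(-2iq\,dz^2)+2\left(e^{2u}+|q|^2e^{-2u}\right)|dz|^2\ .
\]
Let $F$ be any complete harmonic embedding with Hopf differential $-2iq$; one
exists by i). Write $\|\partial F\|^2=2e^{2v}$, so that
$\|\bar\partial F\|^2=2|q|^2e^{-2v}$. The Bochner formula
\[
 \Delta\log\|\partial F\|^2=2\left(\|\partial F\|^2-\|\bar\partial F\|^2\right)>0
\]
says that $v$ is an admissible solution of \eqref{eq:vortex}, so $v=u$. Hence $F$
and $\Pi_l$ induce the same Riemannian metric and the same orientation on $\C$,
and they differ by an element of $\PSL$. The same holds for $\Pi_r$ with $2iq$.
Since $L$ and $R$ can be multiplied independently by constants, the first claim
follows.

For the second we may take $q$ monic. By \eqref{eq:lines}, each $\ell_i$ equals
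$\R s_j$ for some even $j$. By Lemma \ref{lm:small}, the Busemann function
centred at this point tends to $-\infty$ along $\Pi_l(z)$ as $z\to\infty$ in
$V_j$. So the $k$ distinct points $\ell_i$ lie in the closure of $\Pi_l(\C)$. By
ii) this is an ideal polygon with $k$ vertices, which must be the $\ell_i$. The
argument for $\Pi_r$ uses the odd sectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
There are exactly $k$ polygons \eqref{eq:staircase} in which $\ell$ lists the
vertices of $P$ and $r$ those of $Q$. By $(*_{k-2})$ and Proposition
\ref{prop:unique}, each bounds a unique polynomial maximal surface, of degree
$k-2$. By Proposition \ref{prop:gauss}, this surface determines a map
$\Pi_r\circ\Pi_l^{-1}:P\to Q$ that factors through the complex plane.

Conversely, let $F'\circ F^{-1}:P\to Q$ factor through the complex plane. By ii),
the Hopf differentials of $F$ and $F'$ are $\mp2iq$ for a polynomial $q$ of
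degree $k-2$. By Proposition \ref{prop:gauss}, $F$ and $F'$ are the Gauss maps of
a polynomial maximal surface bounded by one of the $k$ polygons above.
\end{proof}

\end{document}
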